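\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{setspace}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Group Deviations in Anonymized Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloch and Shabayek study a planner who knows the shape of a social network, but not who sits where, and lets agents choose among the first-best contracts. By enumerating permutations and link patterns, they prove that two, three or four adjacent agents cannot all gain by exchanging contracts. They leave larger groups open. We give a proof of a few lines which covers groups of every size, adjacent or not: the agents whose action goes up always lose in aggregate. We also give a short proof of their second main result, that in undirected networks side-payments do not help a group of adjacent agents.
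\end{abstract}

\bigskip

\noindent {\sc Keywords}: social networks, targeting, coalitions, positive externalities.

\medskip

\noindent {\sc JEL Classification numbers}: D85, D82, D62.

\onehalfspace

\section{Introduction}

A planner who holds anonymized network data can compute the efficient action at every position, but cannot tell which agent occupies it. She can post one contract per position and let agents choose. A lone liar is detected, since some contract is then claimed twice. A group whose members trade contracts among themselves goes unnoticed. Can such a trade benefit everyone who takes part in it?

Bloch and Shabayek \cite{BS20} raise this question in a linear-quadratic model with positive externalities. Their first main result (Proposition 4) answers it in the negative for groups of two, three or four adjacent agents. The proof computes each member's gain from the planner's first-order conditions, and then goes through the possible permutations and link patterns. Four agents require six cases, the last of which has ten subcases. The question is left open for five agents or more.

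We show that no computation and no cases are needed. Split the trade into two steps. In the first step, only the agents who receive a higher action move. Total welfare falls, because it was at its maximum. Those who have not moved are not hurt, because externalities are positive. So the movers lose in aggregate. In the second step, the other members lower their actions, and this cannot help the first movers. Hence one of the first movers ends up strictly worse off. The argument makes no use of the size of the group or of the links inside it.

The second main result of Bloch and Shabayek (Proposition 5) states that, in an undirected network, adjacent agents cannot gain from a trade even with side-payments. Their proof combines a property of Katz-Bonacich centrality with an induction on sets of indices attached to the permutation. We replace it by one observation: the group and the rest of society experience the same change in total utility, so each bears half of the welfare loss.

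\vskip 0.2cm
\noindent \textbf{Related literature.} The model and the two statements are due to Bloch and Shabayek \cite{BS20}.\footnote{All numbers and comparisons refer to the arXiv version of January 2020. A revised version was published as \cite{BS23}. We have seen only its abstract, which reports the result on reciprocal influence and says nothing about the size of coalitions without transfers.} The utilities come from Ballester, Calv\'o-Armengol and Zenou \cite{BCZ}, and the punishment of inconsistent reports is in the spirit of Cr\'emer and McLean \cite{CM}.

The two-step comparison is not new. Bodwin \cite[Section 3.1]{Bod}, working in the public goods economies of Elliott and Golub \cite{EG}, uses the same intermediate profile to show that a coalition can block a Pareto efficient outcome only by lowering actions. In his setting externalities are strictly positive and outsiders drop to the zero action. Our contribution is to see that the comparison also applies when outsiders keep their contracts, and that it then settles the problem, because a trade of contracts must raise some action. The accounting we use for undirected networks is familiar from games with symmetric pairwise payoffs; Palma, Rizzo and Mocenni \cite{PRM} use a related identity for max $k$-cut games. None of our proofs relies on a result from these papers.

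\section{The model}

\subsection{Agents and utilities}

The set of agents is $N=\{1,\dots,n\}$. The network has adjacency matrix ${\bf G}=(g_{ij})$, with $g_{ij}\in\{0,1\}$ and $g_{ii}=0$. At a profile of actions ${\bf x}\in\mathbb{R}^n_+$, agent $i$ obtains
\[ U_i({\bf x}) = a x_i-\frac12 x_i^2+\alpha\sum_{j\in N} g_{ij}x_ix_j, \]
where $a>0$ and $\alpha\geq 0$. The externality term is nondecreasing in the actions of the others. So, comparing profiles coordinate by coordinate,
\begin{equation}\label{pos}
{\bf x}\leq {\bf z} \mbox{ and } x_i=z_i \quad\Longrightarrow\quad U_i({\bf x})\leq U_i({\bf z}).
\end{equation}

\subsection{The first-best}

The planner maximizes $V=\sum_{i\in N}U_i$. As in \cite{BS20}, we assume $\alpha\lambda<1$, where $\lambda$ is the largest eigenvalue of ${\bf G}+{\bf G}^T$. Then $V$ is a quadratic function whose Hessian $\alpha({\bf G}+{\bf G}^T)-{\bf I}$ is negative definite. It therefore has a unique maximizer ${\bf x}^*$ on $\mathbb{R}^n_+$, the {\em optimal contract}:
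\begin{equation}\label{opt}
V({\bf z})<V({\bf x}^*) \quad\mbox{for all } {\bf z}\neq{\bf x}^*.
\end{equation}

\subsection{Exchanges of contracts}

The planner knows the network up to a relabeling of the agents. She posts the optimal action of each location, and every agent claims a location. If the claims are all different, each agent receives the action he claimed. If not, the planner imposes the default profile ${\bf 0}$. We fix any network with the given architecture, and name each location after its true occupant.

When the agents outside a nonempty coalition $S$ are truthful, the claims are all different exactly when the members of $S$ permute their own locations.

\begin{definition}
An {\em exchange} by $S$ is a profile ${\bf y}$ such that, for some permutation $\rho$ of $S$, $y_i=x^*_{\rho(i)}$ for $i\in S$ and $y_i=x_i^*$ for $i\notin S$. The coalition $S$ is {\em adjacent} if $g_{ij}+g_{ji}\geq1$ for all distinct $i,j\in S$.
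\end{definition}

\begin{definition}\label{gic}
The optimal contract is {\em group incentive compatible} if no adjacent coalition $S$ has an exchange ${\bf y}$ with $U_i({\bf y})>U_i({\bf x}^*)$ for all $i\in S$. It is {\em group incentive compatible with transfers} if no adjacent coalition $S$ has an exchange ${\bf y}$ with $\sum_{i\in S}U_i({\bf y})>\sum_{i\in S}U_i({\bf x}^*)$.
\end{definition}

This is the formulation, in terms of permutations, that Bloch and Shabayek adopt in their Section 2.7 and use in their proofs. Claims which trigger the default are treated in Section \ref{default}.

\section{Arbitrary Networks}

An exchange with ${\bf y}={\bf x}^*$ leaves all utilities unchanged. Our main result covers every other exchange.

\begin{proposition}\label{main}
In any network, if ${\bf y}\neq{\bf x}^*$ is an exchange by any coalition $S$, then some member of $S$ is strictly worse off at ${\bf y}$ than at ${\bf x}^*$. In particular, the optimal contract is group incentive compatible, with no bound on the size of the group.
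\end{proposition}

\noindent{\bf Proof:} Let $P=\{i \mid y_i>x_i^*\}\subseteq S$. The profiles ${\bf y}$ and ${\bf x}^*$ are different and have the same sum, so $P$ is not empty. Let $z_i=\max\{x_i^*,y_i\}$ for all $i$. The profile ${\bf z}$ lies above both ${\bf y}$ and ${\bf x}^*$. It agrees with ${\bf y}$ on $P$ and with ${\bf x}^*$ outside $P$, and it differs from ${\bf x}^*$. By (\ref{pos}) and then (\ref{opt}),
\[ \sum_{i\in P}U_i({\bf y})+\sum_{i\notin P}U_i({\bf x}^*)\;\leq\;\sum_{i\in N}U_i({\bf z})\;<\;\sum_{i\in N}U_i({\bf x}^*). \]
Cancelling the terms with $i\notin P$ gives $\sum_{i\in P}U_i({\bf y})<\sum_{i\in P}U_i({\bf x}^*)$, so some agent in $P$ strictly loses. \hfill $\square$

\bigskip

Proposition \ref{main} contains Proposition 4 of \cite{BS20}, and extends it to larger and to nonadjacent coalitions. It also contains their Proposition 6 on hierarchical networks, and answers the question in their Section 4.4 of whether that result survives links within a tier. The following example traces the two steps of the argument.

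\begin{example}\label{ex}
Let $n=4$, $a=1$ and $\alpha=\frac14$. Agents $1$ and $2$ influence each other and both followers, $3$ and $4$. Thus $g_{12}=g_{21}=g_{31}=g_{32}=g_{41}=g_{42}=1$ and all other entries are zero. Here $\lambda=1+\sqrt5<4$, and ${\bf x}^*=(6,6,4,4)$ yields utilities $(-3,-3,8,8)$. If agents $1$ and $3$ trade contracts, then ${\bf y}=(4,6,6,4)$, $P=\{3\}$ and ${\bf z}=(6,6,6,4)$. The utility of agent $3$ falls from $8$ at ${\bf x}^*$ to $6$ at ${\bf z}$, and then to $3$ at ${\bf y}$.
\end{example}

\section{Undirected Networks}

With side-payments, the agents who lower their action may be able to compensate those who raise it. This cannot happen in an adjacent coalition when $g_{ij}=g_{ji}$ for all $i,j$, as Proposition 5 of \cite{BS20} asserts.

\begin{proposition}\label{und}
In an undirected network, every exchange ${\bf y}$ by an adjacent coalition $S$ satisfies
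\[ \sum_{i\in S}\big(U_i({\bf y})-U_i({\bf x}^*)\big)=\frac12\big(V({\bf y})-V({\bf x}^*)\big)\leq 0. \]
In particular, the optimal contract is group incentive compatible with transfers.
\end{proposition}

\noindent{\bf Proof:} Let $C({\bf x})=\alpha\sum_{i\in S}\sum_{j\notin S}g_{ij}x_ix_j$. Since ${\bf G}$ is symmetric and $S$ is adjacent, $g_{ij}=1$ for all distinct $i,j\in S$, and
\begin{align*}
\sum_{i\in S}U_i({\bf x})&=\sum_{i\in S}\Big(ax_i-\frac12x_i^2\Big)+\alpha\sum_{i,j\in S,\ i\neq j}x_ix_j+C({\bf x}),\\
\sum_{i\notin S}U_i({\bf x})&=\sum_{i\notin S}\Big(ax_i-\frac12x_i^2\Big)+\alpha\sum_{i,j\notin S}g_{ij}x_ix_j+C({\bf x}).
\end{align*}
In each line, $C$ is the only term affected by a permutation of the actions in $S$. The two totals therefore change by the same amount between ${\bf x}^*$ and ${\bf y}$. The two changes add up to $V({\bf y})-V({\bf x}^*)$, which is at most zero by (\ref{opt}). \hfill $\square$

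\bigskip

The proof only needs $g_{ij}$ to take the same value for all distinct $i,j\in S$. It thus applies also to coalitions with no internal link, and hence to every pair of agents.

\section{Robustness and Extensions}

\subsection{Inconsistent claims}\label{default}

Definitions 3 and 4 of \cite{BS20} allow a coalition to make arbitrary claims, including those which trigger the default and give utility zero to everyone. Such claims are unprofitable when $U_i({\bf x}^*)\geq0$ for all $i$, which corresponds to the hypothesis of their Proposition 3. Under this condition, Propositions \ref{main} and \ref{und} rule out profitable deviations of every kind.

The condition always holds in undirected networks. Indeed ${\bf x}^*$ is interior, because $\partial V/\partial x_i\geq a$ at $x_i=0$. The first-order conditions then read $x_i^*=a+2\alpha\sum_jg_{ij}x_j^*$, and substitution gives $U_i({\bf x}^*)=ax_i^*/2>0$.

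In directed networks the condition can fail. In Example \ref{ex}, the adjacent agents $1$ and $2$ both obtain $-3$, and both would rather trigger the default. So with the default ${\bf 0}$, the restriction to exchanges cannot be dropped from Proposition \ref{main}, nor from Proposition 4 of \cite{BS20}. A harsher default removes the need for it, if agents maximize expected utility. After inconsistent claims, let the planner draw one agent uniformly at random, assign him the action $M$, and assign $0$ to the others. Every agent then expects $(aM-M^2/2)/n$, which is below $\min_iU_i({\bf x}^*)$ for large $M$. With this default, in every network, any joint claim that changes the outcome strictly hurts some member of the coalition.

\subsection{General utilities}

The proof of Proposition \ref{main} uses only properties (\ref{pos}) and (\ref{opt}). It holds word for word for any utilities with nonnegative externalities and a unique welfare maximizer, which allows for weighted links and for parameters that vary with the location.

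For group incentive compatibility alone, it is enough that ${\bf x}^*$ be Pareto efficient, as in Bodwin's argument \cite{Bod}. If every member of $S$ strictly gained from an exchange ${\bf y}$, then (\ref{pos}) would give $U_i({\bf z})\geq U_i({\bf y})>U_i({\bf x}^*)$ on the nonempty set $P$, and $U_i({\bf z})\geq U_i({\bf x}^*)$ outside $P$. The profile ${\bf z}$ would then Pareto dominate ${\bf x}^*$.

\section{Conclusions}

Both main results of Bloch and Shabayek follow directly from the optimality of the first-best. When externalities are positive, the agents who raise their action in an exchange lose in aggregate, whatever the network and the size of the group. When links are reciprocal, an adjacent coalition bears exactly half of the welfare loss it causes. The architecture of the network therefore matters for the profitability of exchanges only when side-payments are allowed.

\end{document}
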